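\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}

\title{A direct proof of the Galoisian obstruction\\ to non-Hamiltonian integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ayoul and Zung: for a meromorphically
integrable vector field, Hamiltonian or not, the variational equations of every
order have virtually Abelian differential Galois groups. The proof uses linear
algebra and the basic facts of Picard--Vessiot theory. It does not rely on the
Morales--Ramis--Sim\'o theorem, which it recovers as a special case.

\medskip\noindent\textbf{R\'esum\'e.}
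Nous donnons une preuve courte du th\'eor\`eme d'Ayoul et Zung sur les groupes de
Galois des \'equations variationnelles d'un champ de vecteurs int\'egrable. Elle
repose sur l'alg\`ebre lin\'eaire et les bases de la th\'eorie de
Picard--Vessiot, et redonne le th\'eor\`eme de Morales--Ramis--Sim\'o sans
l'utiliser.
\end{abstract}

\section{Introduction}

Morales, Ramis and Sim\'o \cite{MR,MRS} proved that the variational equations of a
Hamiltonian system have virtually Abelian Galois groups whenever the system is
Liouville integrable by meromorphic functions. Ayoul and Zung \cite{AZ} removed
the Hamiltonian hypothesis. They lift the system to the cotangent bundle, apply
\cite{MRS} there, and compare the Galois groups of the two systems.

This note proves their theorem on the original manifold, without using
\cite{MRS}. The idea is to regard first integrals and symmetries as objects of one
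kind, namely \emph{linear operators on functions which commute with the flow}. Up
to any finite order, the graph of such an operator is given by linear equations
with coefficients meromorphic on the integral curve. This is true even if the
operator has poles all along the curve. The Galois groups therefore preserve these
graphs. Their Lie algebras then come from formal vector fields which commute with
the first integrals and the symmetries, and such vector fields commute with one
another.

\begin{theorem}[Ayoul--Zung]\label{thm:main}
Let $X$ be a holomorphic vector field on a complex manifold $M$. Let $\Gamma$ be a
connected Riemann surface immersed in $M$, such that $X$ is tangent to $\Gamma$
and not identically zero on it. If $X$ is meromorphically integrable in the
non-Hamiltonian sense, then for every $n\ge1$ the differential Galois group of the
$n$-th variational equation of $X$ along $\Gamma$ has an Abelian Lie algebra.
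\end{theorem}

The curve $\Gamma$ may contain zeros of $X$. It may also lie in the set where the
first integrals and symmetries have poles, are indeterminate, or become dependent.

Two ingredients of the proof come from earlier work. Passing to the limit over all
orders, so that the Galois groups act on formal power series and fix the first
integrals, is the strategy of \cite{MRS}. Proposition~\ref{prop:comm} is a formal
version of the classical fact that the symmetries of a commuting frame commute,
which Casale and Roques \cite{CR} used in this context, following Ramis; see also
\cite{MP}. Our contribution is the graph argument of Section~\ref{sec:graph}, which
treats functions and vector fields together and makes the cotangent lift and the
Poisson structure unnecessary. A different route to the theorem of \cite{MRS},
through the Malgrange pseudogroup and Artin approximation, is due to Casale
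\cite{Casale}. For linear systems, the constraints that symmetries put on the
Galois group are studied in \cite{BMW}.

Sections~\ref{sec:int} and~\ref{sec:var} give the definitions, each with one
elementary consequence. Section~\ref{sec:graph} completes the proof.

\section{Non-Hamiltonian integrability and formal symmetries}\label{sec:int}

Put $m=\dim M$. Following \cite{Bog,AZ}, we call $X$ \emph{meromorphically
integrable in the non-Hamiltonian sense} if $M$ carries meromorphic vector fields
$X_1=X,X_2,\dots,X_k$ and meromorphic functions $f_1,\dots,f_l$, with $k+l=m$, such
that
\[
[X_i,X_j]=0,\qquad X_i(f_j)=0\qquad\text{for all } i,j,
\]
and such that $X_1\wedge\dots\wedge X_k$ and $df_1\wedge\dots\wedge df_l$ are
non-zero almost everywhere.

Fix a point $x_0\in\Gamma$ with $X(x_0)\neq0$, and coordinates $z_1,\dots,z_m$ on
$M$ centered at $x_0$. (We use the same letter for a point of $\Gamma$ and its
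image in $M$.) Let $R=\bbC[[z_1,\dots,z_m]]$, with maximal ideal $\fm$ and field of
fractions $F$. Let $\cD=\bigoplus_i F\,\partial/\partial z_i$, a Lie algebra of
derivations of $F$. Taylor expansion embeds the germs at $x_0$ of meromorphic
functions in $F$, and those of meromorphic vector fields in $\cD$. Call
$\xi\in\cD$ a \emph{formal symmetry} of the integrable system if $\xi(f_j)=0$ and
$[\xi,X_i]=0$ for all $i,j$.

\begin{prop}\label{prop:comm}
Any two formal symmetries $\xi,\eta$ commute.
\end{prop}

\begin{proof}
A non-zero meromorphic germ is non-zero in $F$. Applied to minors, this shows that
the $X_i$ are linearly independent over $F$, and so are the $df_j$. The elements of
$\cD$ which annihilate all the $f_j$ thus form an $F$-vector space of dimension
$m-l=k$, with basis $X_1,\dots,X_k$. Write $\xi=\sum_i c_iX_i$ with $c_i\in F$.
From $0=[X_j,\xi]=\sum_i X_j(c_i)X_i$ we get $X_j(c_i)=0$ for all $i,j$. Since
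$\eta$ is also a combination of the $X_j$, we have $\eta(c_i)=0$. Hence
$[\eta,\xi]=\sum_i\eta(c_i)X_i+\sum_i c_i[\eta,X_i]=0$.
\end{proof}

\section{Jet bundles and differential Galois groups}\label{sec:var}

We use the same definition of the Galois groups as \cite{AZ}. Let $K$ be the field
of meromorphic functions on $\Gamma$, with the derivation $\partial=X|_\Gamma$. For
$x\in\Gamma$, let $\fm_x$ be the maximal ideal of the ring $\mathcal O_x$ of
holomorphic germs on $M$ at $x$. The algebras $J^n_x=\mathcal O_x/\fm_x^{n+1}$ form
a holomorphic vector bundle $J^n$ over $\Gamma$, and $J^n_{x_0}=R/\fm^{n+1}$.

The local flow of $X$ carries jets along $\Gamma$ by algebra isomorphisms. A local
section of $J^n$ is \emph{flat} if it is invariant under this transport. In any
chart, write $X=\sum a_i\,\partial/\partial z_i$, and write a section as
$s=\sum_{|\alpha|\le n}s_\alpha(x)y^\alpha$ with $y=z-z(x)$. Flatness then reads
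\[
\partial s+\sum_i\bigl(a_i(z(x)+y)-a_i(z(x))\bigr)\frac{\partial s}{\partial y_i}
\equiv0 \pmod{(y)^{n+1}},
\]
whose coefficients are holomorphic in $x$, even at the zeros of $X$. Every
holomorphic vector bundle on a Riemann surface has a global meromorphic frame
\cite[\S\S29--30]{Forster}. Fix one for each $J^n$, and write sections as columns
in that frame. Flatness becomes a linear system $\partial s=A_ns$ over $K$, the
(dual) \emph{variational equation of order $n$}.

The entries of the flat germs at $x_0$ generate a field $L_n$ over $K$, inside the
field of meromorphic germs on $\Gamma$ at $x_0$. This is a Picard--Vessiot
extension, and $G_n=\mathrm{Gal}(L_n/K)$ is the group in Theorem~\ref{thm:main}. It
acts on flat germs entry by entry. A flat germ is determined by its value at $x_0$,
which is arbitrary, so $G_n$ acts linearly on $J^n_{x_0}$. We need two textbook
facts \cite[Theorem~1.27 and Proposition~1.34]{PS}:
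\begin{itemize}
\item[(a)] The Galois group of a Picard--Vessiot extension is an algebraic subgroup
of the linear group of the solution space.
\item[(b)] If $L\subset L'$ are Picard--Vessiot extensions of $K$, then restriction
is a surjection $\mathrm{Gal}(L'/K)\to\mathrm{Gal}(L/K)$.
\end{itemize}
Let $\fg_n\subset\mathrm{End}(R/\fm^{n+1})$ be the Lie algebra of $G_n$. Let
$\fg\subset\cD$ be the Lie algebra of those
$\xi\in\bigoplus_i\fm\,\partial/\partial z_i$ which induce an element of $\fg_n$ on
$R/\fm^{n+1}$ for every $n\geq1$.

\begin{lemma}\label{lem:lift}
The Lie algebra morphism $\fg\to\fg_n$ is surjective for every $n\geq 1$.
\end{lemma}

\begin{proof}
A product of flat germs is flat, and the structure constants of the multiplication
of $J^n$ lie in $K$. So $G_n$ acts on $R/\fm^{n+1}$ by algebra automorphisms, and
$\fg_n$ consists of derivations preserving the maximal ideal.

The truncation $J^{n+1}\to J^n$ has a matrix over $K$ and maps flat germs onto flat
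germs. So $L_n\subset L_{n+1}$, and the restriction $G_{n+1}\to G_n$ is the
morphism of algebraic groups induced by truncation. It is surjective by (b), hence
so is $\fg_{n+1}\to\fg_n$, the ground field being $\bbC$. Any element of $\fg_n$
thus extends to a compatible sequence of derivations of all the $R/\fm^{N+1}$. The
limit $\xi$ of this sequence equals $\sum_i\xi(z_i)\,\partial/\partial z_i$ and
belongs to $\fg$.
\end{proof}

\section{Graphs of operators and differential Galois groups}\label{sec:graph}

We let a function $f$ act on functions by multiplication. For a vector field $Y$,
the commutator $[Y,f]$ is then multiplication by $Y(f)$. The next statement does
not assume that $X$ is integrable.

\begin{theorem}\label{thm:graph}
Let $T$ be a meromorphic function or a meromorphic vector field on $M$ with
$[X,T]=0$. Then $[\xi,T]=0$ for every $\xi\in\fg$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Taking $T=f_j$ and $T=X_i$ shows that $\fg$
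consists of formal symmetries. So $\fg$ is Abelian by Proposition~\ref{prop:comm},
and $\fg_n$ is Abelian by Lemma~\ref{lem:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Near any point of $M$, write $T=P/h$ in lowest terms: $h$ is a local equation of
the polar divisor of $T$, and $P=hT$ is a holomorphic function or vector field. The
pair $(h,P)$ is unique up to a nowhere vanishing holomorphic factor, and $P$ maps
$\fm_x^{n+1}$ into $\fm_x^n$. Hence the \emph{truncated graph}
\[
W^n_x=\{(u,v)\in J^n_x\times J^n_x \;:\; hv-Pu\equiv0 \bmod \fm_x^n\},
\qquad x\in\Gamma,
\]
is a well-defined subspace, which depends only on the germ of $T$ at $x$. We first
show that $G_n$ preserves $W^n_{x_0}$.

Over a small disc around any point of $\Gamma$, including a zero of $X$, the
displayed congruence is a linear system for $(u,v)$. Its coefficients in our frame
are meromorphic in $x$. Put this system in reduced row echelon form over the field
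of meromorphic functions on the disc, and delete the zero rows. For $x$ outside a
discrete set, the value at $x$ of the resulting matrix is a reduced echelon matrix
with kernel $W^n_x$ and without zero rows. There is only one such matrix. The local
matrices therefore agree on overlaps, and glue to a matrix $B$ \emph{with entries
in $K$}, such that $\ker B(x)=W^n_x$ outside a discrete set.

The local flow $\phi_t$ of $X$ preserves $T$. Indeed,
$\frac{d}{dt}\phi_t^*T=\phi_t^*[X,T]=0$ away from the poles, so $\phi_t^*T=T$ by
analytic continuation. The flow thus carries the spaces $W^n_x$ onto one another.
Consequently, if $s$ is a pair of flat germs, then $s(x)\in W^n_x$ holds either for
all $x$ near $x_0$ or for none. This gives
\[
s(x_0)\in W^n_{x_0}\iff Bs=0 .
\]
Every $\sigma\in G_n$ fixes $B$, so $Bs=0$ implies $B\,\sigma(s)=0$. Hence
$W^n_{x_0}$ is stable under $G_n$, and therefore under $\fg_n$.

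Now take $h$ and $P$ at $x_0$, and let $\xi\in\fg$ and $u\in h^2R$. Then $v=Tu$
lies in $R$, and $hv-Pu=0$. For every $n$, the $n$-jet of $(u,v)$ belongs to
$W^n_{x_0}$, hence so does the $n$-jet of $(\xi u,\xi v)$. Thus
\[
h\,[\xi,T]u=h\,\xi v-P\,\xi u\in\bigcap_n\fm^n=\{0\},
\]
and $[\xi,T]$ vanishes on $h^2R$. If $T$ is a function, this says $\xi(T)h^2=0$, so
$\xi(T)=0$. If $T$ is a vector field, the derivation $[\xi,T]\in\cD$ annihilates
$h^2$ and $h^2z_i$. It then annihilates every $z_i$, so it is zero.
\end{proof}

\noindent\emph{Remark.} The hypothesis $X_1=X$ served only to ensure that
$[X,X_i]=0$ and $X(f_j)=0$. If $X$ is Hamiltonian and has $m/2$ independent
meromorphic first integrals $f_j$ in involution, we may take for the $X_i$ their
Hamiltonian vector fields. The argument above then proves the
Morales--Ramis--Sim\'o theorem in the form used in \cite{AZ}.

\end{document}
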